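\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\sured}{\leq_{\mathrm{sW}}}
\newcommand{\nsured}{\nleq_{\mathrm{sW}}}
\newcommand{\suequiv}{\equiv_{\mathrm{sW}}}

\begin{document}

\title[Strong Weihrauch joins from indices]{Strong Weihrauch joins from indices of functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov proved that any two strong Weihrauch degrees have a supremum. His construction completes the solution spaces by an extra point and replaces partial computations by total, padded ones. We give a construction that needs neither device: a solution carries the indices of two Turing functionals, and the backward reduction in the proof of minimality only prefixes a fixed finite string. We deduce the theorem in its original form, for the operation $\boxplus$. We also give a short proof that the resulting lattice is not modular, and hence not distributive.
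\end{abstract}

\maketitle

\section{Introduction}

Strong Weihrauch reducibility compares mathematical problems, each viewed as a collection of instances with a set of solutions to each instance. A problem $f$ reduces to a problem $h$ if one Turing functional, the \emph{forward} one, turns instances of $f$ into instances of $h$, and another, the \emph{backward} one, turns solutions to the latter into solutions to the former. In ordinary Weihrauch reducibility the backward functional may also consult the original instance; in the strong version it may not. Brattka, Gherardi, and Pauly~\cite{BGP} survey both notions and their uses in computable analysis and combinatorics.

The ordinary Weihrauch degrees form a distributive lattice, by work of Brattka and Gherardi~\cite{BG-2011} and Pauly~\cite{Pauly}. Meets carry over to the strong degrees, but joins present a difficulty. Suppose $f_0$ and $f_1$ both reduce to $h$, with backward functionals $\Psi_0$ and $\Psi_1$. Given only a solution $q$ in $h$, we cannot tell which of the two to apply. Nor can we output the pair $\seq{\Psi_0(q),\Psi_1(q)}$, since the irrelevant computation may diverge.

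Dzhafarov~\cite[Theorem 3.8]{Dzh} overcame this with an operation $\boxplus$. He codes partial computations by total objects called monotone approximations, adds a point to each solution space so that every code names something, and outputs codes for both computations. A lighter coding, by a blank symbol, is used in~\cite{BGP}, and Brattka and Gherardi~\cite{BG-2020} study it in terms of precomplete representations. This gives the simplest earlier version known to us. In both versions, the backward functional simulates $\Psi_0$ and $\Psi_1$ step by step and pads their outputs.

Our backward functional runs neither computation. It returns $q$ unchanged, preceded by indices for $\Psi_0$ and $\Psi_1$. Whoever posed the instance knows which index is relevant, and runs only that one. Divergence of the other is then of no concern, so there is no need for approximations, padding, or completed spaces. The proof comes down to two identities between functionals. Placing indices in solutions is an old device: it defines implication in the Medvedev lattice (see Sorbi~\cite{Sorbi}), and Brattka and Pauly~\cite[Section 3]{BP} use codes of reductions to construct compositional products and implications. We have not seen it applied to joins.

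Section~\ref{S:background} fixes the definitions. Section~\ref{S:main} constructs the join and then deduces that $\boxplus$ has the same degree. That deduction has to produce names in Dzhafarov's format, and it is the one place where we use his coding, applied to two fixed functionals. The existence of joins does not depend on it. Section~\ref{S:distr} shortens his proof of non-distributivity.

\section{Background}\label{S:background}

Sets of natural numbers are treated as points of $2^\omega$. Angle brackets denote both the usual coding of tuples of numbers and the effective join of sets. For $i<2$ and $p \in 2^\omega$, put
\[
	J_i(p) = \seq{i,p} = \seq{\{i\},p}.
\]
Note that the first bit of $\seq{i,p}$ determines $i$.

A Turing functional is regarded as a partial map on $2^\omega$, defined at the oracles for which it computes a total binary sequence. Juxtaposition of partial maps denotes composition. We fix a standard enumeration $\Gamma_0,\Gamma_1,\ldots$ of the Turing functionals. By the enumeration theorem, $\Gamma_e(q)$ is computed uniformly from $e$ and $q$.

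\begin{definition}
	A \emph{represented space} is a set $X$ with a partial surjection $\delta_X : \subseteq 2^\omega \to X$. If $\delta_X(p)=x$, then $p$ is a \emph{name} of $x$. A \emph{problem} $f : \subseteq X \rightrightarrows Y$ between represented spaces assigns to each \emph{instance} $x \in \dom(f) \subseteq X$ a nonempty set $f(x) \subseteq Y$ of \emph{solutions}.
\end{definition}

The space $2^\omega$ is represented by the identity. In a disjoint union $X_0 \sqcup X_1$, the names of $(i,x)$ are the $J_i(p)$ such that $p$ names $x$. In a product $X_0 \times X_1$, the names of $(x_0,x_1)$ are the $\seq{p_0,p_1}$ such that each $p_i$ names $x_i$.

\begin{definition}
	Let $f : \subseteq X \rightrightarrows Y$ and $h$ be problems.
	\begin{itemize}
		\item A partial map $F$ on $2^\omega$ \emph{realizes} $f$, written $F \vdash f$, if whenever $p$ names an instance $x$ of $f$, the value $F(p)$ is defined and names an element of $f(x)$.
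		\item We write $f \sured h$ if there are Turing functionals $\Phi$ and $\Psi$ such that $G \vdash h$ implies $\Psi G \Phi \vdash f$. The reduction is then said to be \emph{via} $\Phi$ and $\Psi$.
	\end{itemize}
\end{definition}

The relation $\sured$ is a preorder, and the classes of the associated equivalence $\suequiv$ are the \emph{strong Weihrauch degrees}. Until the end of Section~\ref{S:main}, $f_0 : \subseteq X_0 \rightrightarrows Y_0$ and $f_1 : \subseteq X_1 \rightrightarrows Y_1$ denote arbitrary problems. We recall the description of meets, which plays no part in the construction of joins.

\begin{theorem}[Brattka and Gherardi~\cite{BG-2011}]\label{thm:meet}
	The infimum of $f_0$ and $f_1$ under $\sured$ is the problem $f_0 \sqcap f_1 : \subseteq X_0 \times X_1 \rightrightarrows Y_0 \sqcup Y_1$ with domain $\dom(f_0) \times \dom(f_1)$ given by $(f_0 \sqcap f_1)(x_0,x_1) = f_0(x_0) \sqcup f_1(x_1)$.
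\end{theorem}

\section{Main construction}\label{S:main}

For $i<2$, let $U_i$ be the Turing functional that reads two indices from the front of its oracle and runs the $i$th on the remainder:
\[
	U_i(0^{e_0}1\,0^{e_1}1\,q) = \Gamma_{e_i}(q).
\]

\begin{definition}\label{def:join}
	The problem $f_0 \vee f_1 : \subseteq X_0 \sqcup X_1 \rightrightarrows 2^\omega$ has domain $\dom(f_0) \sqcup \dom(f_1)$, and
	\[
		(f_0 \vee f_1)(i,x) = \{ r \in \dom(U_i) : U_i(r) \text{ names an element of } f_i(x) \}.
	\]
\end{definition}

These sets are nonempty, since $e_i$ may be an index of the identity. The names of instances of $f_0 \vee f_1$ are the $J_i(p)$ such that $p$ names an instance of $f_i$. So the definition says exactly that, for every partial map $H$ on $2^\omega$,
\begin{equation}\label{eq:join}
	H \vdash f_0 \vee f_1 \quad\Longleftrightarrow\quad U_i H J_i \vdash f_i \text{ for both } i<2.
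\end{equation}

\begin{theorem}\label{thm:main}
	The problem $f_0 \vee f_1$ is the supremum of $f_0$ and $f_1$ under $\sured$.
\end{theorem}

\begin{proof}
	By~\eqref{eq:join}, $f_i \sured f_0 \vee f_1$ via $J_i$ and $U_i$.

	Suppose that $f_i \sured h$ via $\Phi_i$ and $\Gamma_{e_i}$, for each $i<2$. Take Turing functionals $\Phi$ and $\Psi$ with
	\[
		\Phi(\seq{i,p}) = \Phi_i(p)
		\qquad\text{and}\qquad
		\Psi(q) = 0^{e_0}1\,0^{e_1}1\,q.
	\]
	Then $\Phi J_i = \Phi_i$ and $U_i \Psi = \Gamma_{e_i}$. Hence, for every $G \vdash h$ and both $i<2$,
	\[
		U_i (\Psi G \Phi) J_i = \Gamma_{e_i} G \Phi_i \vdash f_i.
	\]
	By~\eqref{eq:join}, $\Psi G \Phi \vdash f_0 \vee f_1$. Thus $f_0 \vee f_1 \sured h$.
\end{proof}

\begin{corollary}
	The operations $\vee$ and $\sqcap$ make the strong Weihrauch degrees a lattice.
\end{corollary}

The nowhere defined problem gives the least element. The lattice is bounded once the customary top element is adjoined, as in~\cite[Section 2.1]{BP}.

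To recover the theorem as it is stated in~\cite{Dzh}, we recall the operation defined there.

\begin{definition}[Dzhafarov~\cite{Dzh}]\label{def:box}
	\
	\begin{enumerate}
		\item A \emph{total monotone approximation} is a set $a = \{\seq{n,s_n,q(n)} : n \in \omega\}$, where $q \in 2^\omega$ and $s_0 < s_1 < \cdots$. Put $\ev(a) = q$ for such $a$, and leave $\ev$ undefined elsewhere.
		\item For a represented space $Y$, let $\widetilde{Y}$ be $Y$ with a new point $\infty_Y$ added. Each $a \in 2^\omega$ names the point $\delta_Y \ev(a)$ of $\widetilde{Y}$ if this is defined, and names $\infty_Y$ otherwise.
		\item The problem $f_0 \boxplus f_1 : \subseteq X_0 \sqcup X_1 \rightrightarrows \widetilde{Y}_0 \times \widetilde{Y}_1$ has domain $\dom(f_0) \sqcup \dom(f_1)$. It sends $(0,x)$ to $f_0(x) \times \widetilde{Y}_1$ and $(1,x)$ to $\widetilde{Y}_0 \times f_1(x)$.
	\end{enumerate}
\end{definition}

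\begin{corollary}[Dzhafarov~\cite{Dzh}, Theorem 3.8]\label{cor:box}
	We have $f_0 \boxplus f_1 \suequiv f_0 \vee f_1$. In particular, $f_0 \boxplus f_1$ is the supremum of $f_0$ and $f_1$ under $\sured$.
\end{corollary}

\begin{proof}
	Write $E_i(\seq{a_0,a_1}) = \ev(a_i)$. Every sequence names a point of $\widetilde{Y}_{1-i}$, so $r$ names a solution to $(i,x)$ in $f_0 \boxplus f_1$ just when $E_i(r)$ names an element of $f_i(x)$. That is,
	\begin{equation}\label{eq:box}
		H \vdash f_0 \boxplus f_1 \quad\Longleftrightarrow\quad E_i H J_i \vdash f_i \text{ for both } i<2.
	\end{equation}
	Some Turing functional extends $E_i$: to find bit $n$, search for a triple $\seq{n,s,b}$ in $a_i$ with $b<2$, and output $b$. So $f_0 \boxplus f_1$ is an upper bound of $f_0$ and $f_1$, and $f_0 \vee f_1 \sured f_0 \boxplus f_1$ by Theorem~\ref{thm:main}.

	Conversely, given $r$, run the computations of $U_i(r)(0), U_i(r)(1), \ldots$ in succession, each taking at least one step. Put $\seq{n,s,b}$ in $a_i$ if the $n$th of them ends with output $b$ at step $s$ of this run. Then $T(r) = \seq{a_0,a_1}$ defines a total Turing functional with $E_i T = U_i$. By~\eqref{eq:join} and~\eqref{eq:box}, $f_0 \boxplus f_1 \sured f_0 \vee f_1$ via $\id$ and $T$.
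\end{proof}

The following remark, which is not used elsewhere, shows that the proof of Theorem~\ref{thm:main} does not conceal a padding argument inside the enumeration theorem.

\begin{remark}
	That proof works for any class $\{\Gamma_0,\Gamma_1,\ldots\}$ of partial maps on $2^\omega$ that contains the Turing functionals and the map $0^e1q \mapsto \Gamma_e(q)$, and is closed under composition and definition by computable cases. A standard example is the class of $\Pi^1_1$-recursive partial maps (see Moschovakis~\cite{Mos}). In that class padding is impossible. Let $D$ send $0^e1q$ to the complement of $\Gamma_e(0^e1q)$. Then $D$ belongs to the class, and no total $\Gamma_e$ extends it, as the two would differ at $0^e10^\omega$. But $\ev$ has a total arithmetical extension. So there is no total $S$ in the class for which $\ev \circ S$ extends $D$.
\end{remark}

\section{Distributivity}\label{S:distr}

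Dzhafarov~\cite[Theorem 4.4]{Dzh} also showed that the strong Weihrauch lattice is not distributive. We follow his argument, which changes a solution beyond the use of a computation, but we need only $\emptyset'$ and $\emptyset''$ as parameters. The example violates the \emph{modular} law, which holds in every distributive lattice and states that $(a \vee b) \wedge c = a \vee (b \wedge c)$ whenever $a \leq c$.

\begin{theorem}
	The modular law fails in the strong Weihrauch lattice.
\end{theorem}

\begin{proof}
	Consider three problems on $2^\omega$, each with one instance and one solution:
	\[
		f : 0^\omega \mapsto 0^\omega, \qquad g : \emptyset' \mapsto \emptyset'', \qquad h : 0^\omega \mapsto \emptyset'.
	\]
	Clearly $f \sured h$. Put $L = (f \vee g) \sqcap h$ and $R = f \vee (g \sqcap h)$. We show that $L \nsured R$. All the representations involved are injective, so we identify points with their names. The instances of $L$ and of $R$ are, respectively,
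	\begin{align*}
		l_0 &= \seq{\seq{0,0^\omega},0^\omega}, & l_1 &= \seq{\seq{1,\emptyset'},0^\omega},\\
		r_0 &= \seq{0,0^\omega}, & r_1 &= \seq{1,\seq{\emptyset',0^\omega}}.
	\end{align*}
	Let $\sigma = 0^{e_0}1\,0^{e_1}1$, where $\Gamma_{e_0}$ is constantly $0^\omega$ and $\Gamma_{e_1} = \id$. Every sequence extending $\sigma$ solves $r_0$, and the concatenation $z = \sigma\seq{1,\emptyset'}$ solves $r_1$ as well.

	Suppose $L \sured R$ via $\Phi$ and $\Psi$. Any choice of solutions to $r_0$ and $r_1$ gives a realizer of $R$ with domain $\{r_0,r_1\}$. Hence each $\Phi(l_j)$ is $r_0$ or $r_1$, and $\Psi$ takes every solution to $\Phi(l_j)$ to a solution to $l_j$. In particular, $\Psi(z)$ solves $l_1$. Any solution to $l_1$ of the form $\seq{0,y}$ computes $\emptyset''$, and $z$ does not, so $\Psi(z) = \seq{1,\emptyset'}$.

	Choose a computable $w$ that extends $\sigma$ and agrees with $z$ on the use of the first bit of $\Psi(z)$. As $l_0$ is computable and $r_1$ is not, $\Phi(l_0) = r_0$. Since $w$ solves $r_0$, it follows that $\Psi(w)$ solves $l_0$. Its first bit shows that it has the form $\seq{1,y}$, so it equals $\seq{1,\emptyset'}$. This is impossible, because $\Psi(w)$ is computable.
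\end{proof}

\begin{corollary}[Dzhafarov~\cite{Dzh}]
	Distributivity fails in the strong Weihrauch lattice, which therefore has a different isomorphism type from the Weihrauch lattice.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{BG-2011}
V.~Brattka and G.~Gherardi, \emph{Weihrauch degrees, omniscience principles and weak computability}, J. Symbolic Logic \textbf{76} (2011), 143--176. arXiv:0905.4679.

\bibitem{BG-2020}
V.~Brattka and G.~Gherardi, \emph{Weihrauch goes Brouwerian}, J. Symbolic Logic \textbf{85} (2020), 1614--1653. arXiv:1809.00380.

\bibitem{BGP}
V.~Brattka, G.~Gherardi, and A.~Pauly, \emph{Weihrauch complexity in computable analysis}, Handbook of Computability and Complexity in Analysis, Springer, 2021, 367--417. arXiv:1707.03202.

\bibitem{BP}
V.~Brattka and A.~Pauly, \emph{On the algebraic structure of Weihrauch degrees}, Log. Methods Comput. Sci. \textbf{14}(4:4) (2018), 1--36. arXiv:1604.08348.

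\bibitem{Dzh}
D.~D. Dzhafarov, \emph{Joins in the strong Weihrauch degrees}, Math. Res. Lett. \textbf{26} (2019), 749--767. Results are numbered as in arXiv:1704.01494.

\bibitem{Mos}
Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\bibitem{Pauly}
A.~Pauly, \emph{On the (semi)lattices induced by continuous reducibilities}, Math. Log. Q. \textbf{56} (2010), 488--502.

\bibitem{Sorbi}
A.~Sorbi, \emph{The Medvedev lattice of degrees of difficulty}, Computability, Enumerability, Unsolvability, London Math. Soc. Lecture Note Ser. 224, Cambridge University Press, 1996, 289--312.

\end{thebibliography}

\end{document}
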